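# A SHORT PROOF OF THE LIMIT THEOREMS FOR MAX–SUM PROCESSES WITH RENEWAL STOPPING

Claude

*Autonomous unpublished manuscript*

We give a short proof of the functional limit theorem of Silvestrov and Teugels for max–sum processes with renewal stopping, and of its finite-dimensional companion, under the original conditions. A change of scale turns the maximum into the largest jump of an ordinary random walk. Renewal stopping then needs only one elementary lemma on nonrandom functions.

## 1. Introduction

This article concerns a sequence of i.i.d. triples whose coordinates may depend on each other in any way. We take the maximum of the first coordinates and the sum of the second, and we stop when the sum of the third, which are nonnegative, first exceeds a level $t$. Silvestrov and Teugels (2004), cited below as ST, call the result a *max–sum process with renewal stopping*. They found its limit for general triangular arrays.

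EXAMPLE 1. A machine runs jobs one after another. Each job has a peak load, a profit and a duration. The stopped process records the highest load, the total profit and the elapsed time on completion of the job in progress at time $t$.

For maxima and sums without stopping, the usual method comes from Chow and Teugels (1979) and uses a hybrid of a distribution function and a characteristic function. ST condition the summands on the maximum, verify the central convergence criterion for the conditioned array, and prove tightness separately. Hees and Scheffler (2016) treat nonnegative summands by harmonic analysis on the sum–max semigroup.

For the stopping, ST rely on the theory of randomly stopped processes of Silvestrov (1974); see also the survey by Silvestrov (2008). The closest later work is Straka and Henry (2011). They show that stopping is a continuous map at paths whose clock is strictly increasing, using the continuity of the inverse map and a case-by-case check of a sequential convergence criterion. Hees and Scheffler (2017) apply this map to maxima. That route leaves out the compound Poisson clocks which ST allow. Basrak and Špoljarić (2014) give point process proofs for renewal steps that have finite mean or are independent of the observations.

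Our aim is to prove the whole theorem of ST with less work. There are two steps.

1. We rescale the first coordinates by an increasing function chosen to make their *sums* converge. Joint convergence with the other two sums follows from one integral identity. The maximum is then recovered from the largest jump.
2. Stopping sends a partition of one time axis to a partition of the other. Matching the partition points gives the required time change explicitly, for both kinds of clock.

Several ingredients are old. The link between extremal processes and largest jumps of Lévy processes appears in Resnick and Rubinovitch (1973), and ST note it in their Section 4.2 for equal first and second coordinates. Monotone rescaling is routine in extreme value theory. The invariance of the stopped path under time changes is used by Hees and Scheffler (2017), who take it from Straka's thesis. What we add is the rescaling (2.4), with the identity (2.5), and the partition argument of Lemma 3.1.

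The model is as follows. For each $\varepsilon>0$, let $(\xi_{\varepsilon,k},\gamma_{\varepsilon,k},\kappa_{\varepsilon,k})$, $k\ge1$, be i.i.d. vectors in $\mathbb R\times\mathbb R\times[0,\infty)$, and let $0<n_\varepsilon\to\infty$ as $\varepsilon\to0$. Put
$$
\xi_\varepsilon(t)=\max_{k\le 1\vee tn_\varepsilon}\xi_{\varepsilon,k},\qquad
\gamma_\varepsilon(t)=\sum_{k\le tn_\varepsilon}\gamma_{\varepsilon,k},\qquad
\kappa_\varepsilon(t)=\sum_{k\le tn_\varepsilon}\kappa_{\varepsilon,k},
$$
$$
\zeta_\varepsilon=(\xi_\varepsilon,\gamma_\varepsilon,\kappa_\varepsilon),\qquad
\tau_\varepsilon(t)=\sup\{s:\kappa_\varepsilon(s)\le t\}.
$$
The symbol $\Rightarrow$ denotes convergence of finite-dimensional distributions. As in ST, $\xrightarrow{J}$ denotes convergence in law in the Skorokhod $J_1$-topology on every interval $[T,T']\subset(0,\infty)$ whose endpoints are points of stochastic continuity of the limit. We write $\chi$ for an indicator.

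Section 2 treats $\zeta_\varepsilon$ and recovers Theorems 2.1 and 2.2 of ST. Section 3 treats $\zeta_\varepsilon\circ\tau_\varepsilon$. Its two theorems keep their numbers from ST, and Theorem 3.2 is the main one. Section 4 contains an example and some remarks.

## 2. Max–sum processes before stopping

We first state the conditions, then reduce the problem to sums, and finally return to the maxima.

### 2.1. *Conditions of convergence*

Put $\pi_\varepsilon(u)=n_\varepsilon P\{\xi_{\varepsilon,1}>u\}$. Let $\pi:\mathbb R\to[0,\infty]$ be nonincreasing and right-continuous, with $\pi(-\infty)=\infty$ and $\pi(\infty)=0$. Put $u_\pi=\sup\{u:\pi(u)=\infty\}\in[-\infty,\infty)$.

CONDITION A. $\pi_\varepsilon(u)\to\pi(u)$ at every continuity point of $\pi$ (these include all $u<u_\pi$).

Let $R=(\mathbb R\times[0,\infty))\setminus\{(0,0)\}$, and let $\Phi$ consist of the bounded continuous functions on $\mathbb R\times[0,\infty)$ that vanish near the origin. Let $\Pi$ be a measure on $R$ whose projections $\Pi_2$ on $\mathbb R\setminus\{0\}$ and $\Pi_3$ on $(0,\infty)$ integrate $s^2\wedge1$ and $s\wedge1$, respectively.

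CONDITION B.

(a) $n_\varepsilon E\phi(\gamma_{\varepsilon,1},\kappa_{\varepsilon,1})\to\int\phi\,d\Pi$ for all $\phi\in\Phi$.

(b) $n_\varepsilon E\gamma_{\varepsilon,1}\chi(|\gamma_{\varepsilon,1}|\le v)\to a(v)\in\mathbb R$ for some $v>0$ with $\Pi_2(\{\pm v\})=0$.

(c) $n_\varepsilon E\kappa_{\varepsilon,1}\chi(\kappa_{\varepsilon,1}\le w)\to c(w)<\infty$ for some $w>0$ with $\Pi_3(\{w\})=0$.

(d) $\lim_{v\downarrow0}\limsup_{\varepsilon\to0}\big|n_\varepsilon\operatorname{Var}\big(\gamma_{\varepsilon,1}\chi(|\gamma_{\varepsilon,1}|\le v)\big)-b^2\big|=0$ for some $b\ge0$.

The associated constants are
$$
a=a(v)+\int\Big(\frac{s}{1+s^2}-s\chi(|s|\le v)\Big)\Pi_2(ds),\qquad
c=c(w)-\int_{(0,w]}s\,\Pi_3(ds)\ge0 .
$$
For real $y,z$ write $f(v,w)=e^{i(yv+zw)}$. We suppress $y,z$ from the notation. Condition B is the classical criterion for convergence of sums [see, e.g., Kallenberg (2002), Chapter 15], which ST also take as known. We use it only in the form
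$$
\psi_\varepsilon:=n_\varepsilon E\big(f(\gamma_{\varepsilon,1},\kappa_{\varepsilon,1})-1\big)\to
\psi:=iay-\tfrac12b^2y^2+icz+\int_R\Big(f-1-\frac{iyv}{1+v^2}\Big)d\Pi. \tag{2.1}
$$

CONDITION C. For every continuity point $u>u_\pi$ of $\pi$, there is a measure $\Pi^{(u)}$ on $R$ such that
$$
n_\varepsilon E\chi(\xi_{\varepsilon,1}>u)\phi(\gamma_{\varepsilon,1},\kappa_{\varepsilon,1})\to\int\phi\,d\Pi^{(u)}\qquad\text{for all }\phi\in\Phi.
$$

Testing with $0\le\phi\le1$ shows that $\Pi^{(u)}$ has mass at most $\pi(u)$. It also shows that, for $u<u'$, the difference $\Pi^{(u)}-\Pi^{(u')}$ is a nonnegative measure of mass at most $\pi(u)-\pi(u')$. Limits from the right therefore extend $\Pi^{(u)}$ to all $u$ with $\pi(u)<\infty$, and on this set the function
$$
H(u)=\pi(u)+\int_R(f-1)\,d\Pi^{(u)} \tag{2.2}
$$
is right-continuous.

The function $f-1$ is a uniform limit of functions with real and imaginary parts in $\Phi$. The measures in Condition C have masses at most $\pi_\varepsilon(u)\to\pi(u)<\infty$, so that condition applies to $f-1$ as well. Hence, at every continuity point $u>u_\pi$ of $\pi$,
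$$
H_\varepsilon(u):=n_\varepsilon E\chi(\xi_{\varepsilon,1}>u)f(\gamma_{\varepsilon,1},\kappa_{\varepsilon,1})\to H(u). \tag{2.3}
$$

### 2.2. *Reduction to sum processes*

The only functional limit theorem that we quote is the classical one for i.i.d. sums [Skorokhod (1957); Kallenberg (2002), Theorem 16.14], stated here through characteristic functions.

SKOROKHOD'S THEOREM. *For each $\varepsilon$, let $Z_{\varepsilon,k}$, $k\ge1$, be i.i.d. in $\mathbb R^d$. Suppose that $n_\varepsilon E(e^{i\langle p,Z_{\varepsilon,1}\rangle}-1)\to\Psi(p)$ for all $p$, where $\Psi$ is continuous at $0$. Then $\sum_{k\le tn_\varepsilon}Z_{\varepsilon,k}$, $t\ge0$, converges in law in $(D[0,\infty),J_1)$ to a Lévy process with characteristic function $e^{t\Psi}$.*

To apply it, set
$$
g_\varepsilon(u)=\int_{-\infty}^u e^{-|r|-\pi_\varepsilon(r)}\,dr,\qquad
g_0(u)=\int_{-\infty}^u e^{-|r|-\pi(r)}\,dr. \tag{2.4}
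$$
For $\varepsilon>0$, the function $g_\varepsilon$ is positive and strictly increasing. By Condition A and dominated convergence, $g_\varepsilon\to g_0$ uniformly. The function $g_0$ vanishes up to $u_\pi$ and maps $[u_\pi,\infty]$ homeomorphically onto $[0,g_0(\infty)]$. We denote the inverse by $G$, so that $G(g_0(u))=u\vee u_\pi$. Define
$$
\eta_\varepsilon(t)=\sum_{k\le tn_\varepsilon}g_\varepsilon(\xi_{\varepsilon,k}),\qquad X_\varepsilon=(\eta_\varepsilon,\gamma_\varepsilon,\kappa_\varepsilon).
$$

LEMMA 2.1. *Under Conditions A–C, $X_\varepsilon$ converges in law in $(D[0,\infty),J_1)$ to a Lévy process $X_0=(\eta_0,\gamma_0,\kappa_0)$. Its last component is a subordinator with drift $c$ and Lévy measure $\Pi_3$.*

PROOF. For real $\theta$ and $\xi$,
$$
e^{i\theta g_\varepsilon(\xi)}=1+i\theta\int_{\mathbb R}\chi(\xi>u)e^{i\theta g_\varepsilon(u)}g_\varepsilon'(u)\,du .
$$
Fubini's theorem therefore gives
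$$
n_\varepsilon E\big(e^{i\theta g_\varepsilon(\xi_{\varepsilon,1})}f(\gamma_{\varepsilon,1},\kappa_{\varepsilon,1})-1\big)
=\psi_\varepsilon+i\theta\int_{\mathbb R}e^{i\theta g_\varepsilon(u)}e^{-|u|-\pi_\varepsilon(u)}H_\varepsilon(u)\,du. \tag{2.5}
$$
Since $|H_\varepsilon|\le\pi_\varepsilon$, the integrand is bounded by $e^{-|u|}\pi_\varepsilon(u)e^{-\pi_\varepsilon(u)}\le e^{-|u|}$. It tends to zero for $u<u_\pi$, and by (2.3) it converges for almost every $u>u_\pi$. Thus (2.5) has a limit $\Psi(\theta,y,z)$ with $|\Psi-\psi|\le2|\theta|$. In particular, $\Psi$ is continuous at the origin, and Skorokhod's theorem applies. Putting $\theta=y=0$ identifies $\kappa_0$. $\square$

### 2.3. *Weak and $J$-convergence of max–sum processes*

A *time change* is an increasing homeomorphism of $[0,\infty)$. We use the following form of the definition of $J_1$-convergence. Let $x_\varepsilon$, $\varepsilon\ge0$, be càdlàg on $(0,\infty)$. Suppose that for every $[T,T']\subset(0,\infty)$ and $\delta>0$ there are time changes $\mu_\varepsilon$, tending locally uniformly to the identity, with
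$$
\limsup_{\varepsilon\to0}\sup_{T\le t\le T'}|x_\varepsilon(\mu_\varepsilon(t))-x_0(t)|\le\delta. \tag{2.6}
$$
Then $x_\varepsilon\to x_0$ in $J_1$ on each $[T,T']$ whose endpoints are continuity points of $x_0$. To see this, apply (2.6) to a larger interval, and replace $\mu_\varepsilon$ on $[T,T+h]$ and $[T'-h,T']$ by linear pieces fixing $T$ and $T'$. The extra error is at most the oscillation of $x_0$ within distance $h$ of an endpoint.

THEOREM 2.1. *Under Conditions A–C, $\zeta_\varepsilon\Rightarrow\zeta_0$ and $\zeta_\varepsilon\xrightarrow{J}\zeta_0$ on $(0,\infty)$. The limit $\zeta_0=(\xi_0,\gamma_0,\kappa_0)$ is a homogeneous, stochastically continuous, càdlàg Markov process. Its first component is a nondecreasing step function on each compact subinterval of $(0,\infty)$. Its transition law is given by*
$$
\begin{aligned}
E\big[f\big(\gamma_0(s+t)-\gamma_0(s),\,\kappa_0(s+t)-\kappa_0(s)\big)\,&\chi(\xi_0(s+t)\le u)\,\big|\,\zeta_0(r),\,r\le s\big]\\
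&=\chi(\xi_0(s)\le u)\,e^{t(\psi-H(u))},
\end{aligned} \tag{2.7}
$$
*where the right side is read as $0$ if $\pi(u)=\infty$.*

*Moreover, every sequence $\varepsilon\to0$ has a subsequence along which the processes can be realized on one probability space with the following property. Almost surely, there are time changes $\lambda_\varepsilon$, tending locally uniformly to the identity, such that*
$$
\zeta_\varepsilon\circ\lambda_\varepsilon\to\zeta_0\quad\text{locally uniformly on }(0,\infty). \tag{2.8}
$$

PROOF. Fix a sequence $\varepsilon\to0$. By Lemma 2.1 and Skorokhod's representation theorem, we may assume that $X_\varepsilon\to X_0$ a.s. in $J_1$. Thus $X_\varepsilon\circ\lambda_\varepsilon\to X_0$ and $\lambda_\varepsilon\to\mathrm{id}$ locally uniformly on $[0,\infty)$, for suitable time changes. Since $g_\varepsilon$ is injective, $X_\varepsilon$ determines $\zeta_\varepsilon$, which is therefore defined on the same space.

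(i) *Construction of the limit.* Let $M(t)$ be the largest jump of $\eta_0$ in $(0,t]$, or zero if there is none. This function is nondecreasing, càdlàg, and continuous wherever $X_0$ is. For $t\ge1/n_\varepsilon$, the largest jump of $\eta_\varepsilon$ in $(0,t]$ is $g_\varepsilon(\xi_\varepsilon(t))$. The largest jumps of two functions differ by at most twice their uniform distance. As $g_\varepsilon\to g_0$ uniformly, we get
$$
g_0\circ\xi_\varepsilon\circ\lambda_\varepsilon\to M\quad\text{locally uniformly on }(0,\infty). \tag{2.9}
$$
In particular $M\le g_0(\infty)$. We define $\xi_0=G\circ M$, for the moment with values in $[u_\pi,\infty]$.

(ii) *Its law.* At a fixed $t>0$ the process $X_0$ is a.s. continuous. Hence so is $\zeta_0$, and $(\xi_\varepsilon(t)\vee u_\pi,\gamma_\varepsilon(t),\kappa_\varepsilon(t))\to\zeta_0(t)$ a.s. For all but countably many $u>u_\pi$, independence together with (2.1) and (2.3) now gives
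$$
Ef(\gamma_0(t),\kappa_0(t))\chi(\xi_0(t)\le u)
=\lim_{\varepsilon\to0}\Big(1+\frac{\psi_\varepsilon-H_\varepsilon(u)}{n_\varepsilon}\Big)^{\lfloor tn_\varepsilon\rfloor}
=e^{t(\psi-H(u))}.
$$
By right-continuity, the outer terms agree whenever $\pi(u)<\infty$. Taking $y=z=0$, and using right-continuity and $\xi_0\ge u_\pi$, we find $P\{\xi_0(t)\le u\}=e^{-t\pi(u)}$ for all real $u$. So the monotone process $\xi_0$ is a.s. finite on $(0,\infty)$.

Next, $\xi_0(s+t)=\xi_0(s)\vee\xi_0'(t)$, where $\xi_0'$ is built in the same way from $X_0(s+\cdot)-X_0(s)$. The latter is a copy of $X_0$ independent of the past. This proves the Markov property and (2.7).

On $(T,T']$, the function $M$ changes only at jumps of $\eta_0$ larger than $M(T)$. There are finitely many of these if $M(T)>0$. The event $M(T)=0$ has positive probability only if the jumps of $\eta_0$ occur at a finite rate. In both cases $\xi_0$ is a step function on $[T,T']$.

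(iii) *Convergence.* The function $G$ is finite and uniformly continuous on a relative neighborhood of $[M(T),M(T')]$. Applying it to (2.9) gives $(\xi_\varepsilon\circ\lambda_\varepsilon)\vee u_\pi\to\xi_0$ locally uniformly on $(0,\infty)$. If $u_\pi=-\infty$, this proves (2.8).

Otherwise, for $u<u_\pi$ and $s>0$,
$$
P\{\xi_\varepsilon(s)\le u\}\le\exp\big(-\lfloor sn_\varepsilon\rfloor\pi_\varepsilon(u)/n_\varepsilon\big)\to0 .
$$
Along a subsequence, therefore, $(u_\pi-\xi_\varepsilon(1/j))^+\to0$ a.s. for every integer $j\ge1$. Since $\xi_\varepsilon$ is nondecreasing, (2.8) again follows.

Finally, (2.8) gives a.s. convergence at each fixed time and, by (2.6), in $J_1$ on each fixed $[T,T']$. The original sequence was arbitrary, so both convergences in law hold. $\square$

## 3. Max–sum processes after renewal stopping

We prove a lemma on nonrandom functions and apply it to the paths in (2.8).

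### 3.1. *Renewal stopping of nonrandom functions*

For $\varepsilon\ge0$, let $x_\varepsilon:(0,\infty)\to\mathbb R^d$ be càdlàg. Let $K_\varepsilon:[0,\infty)\to[0,\infty)$ be nondecreasing, right-continuous and unbounded, with $K_\varepsilon(0-)=K_\varepsilon(0)=0$. For $t>0$ put $\sigma_\varepsilon(t)=\sup\{s:K_\varepsilon(s)\le t\}$. This function is positive, finite, nondecreasing and right-continuous, so $x_\varepsilon\circ\sigma_\varepsilon$ is càdlàg. By its definition,
$$
s\le\sigma_\varepsilon(t)\quad\Longleftrightarrow\quad K_\varepsilon(s-)\le t. \tag{3.1}
$$

LEMMA 3.1. *Suppose that $x_\varepsilon\to x_0$ and $K_\varepsilon\to K_0$ locally uniformly on $(0,\infty)$.*

(a) *Let $\sigma_0$ be continuous at $t$, and put $s=\sigma_0(t)$. If $x_0$ is continuous at $s$, or if $K_0(s-)<t$, then $x_\varepsilon(\sigma_\varepsilon(t))\to x_0(s)$.*

(b) *Suppose that, for all $0\le s<s'$,*
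$$
K_0(s-)=K_0(s'-)\quad\text{implies}\quad K_\varepsilon(s-)=K_\varepsilon(s'-)\ \text{ for all small }\varepsilon. \tag{3.2}
$$
*Then $x_\varepsilon\circ\sigma_\varepsilon\to x_0\circ\sigma_0$ in $J_1$ on every $[T,T']\subset(0,\infty)$ whose endpoints are continuity points of the limit.*

PROOF. Note that $K_\varepsilon(r-)\to K_0(r-)$ for every $r\ge0$.

(a) Let $0<s'<s<s''$. By continuity, $s'\le\sigma_0(t')$ for some $t'<t$. Hence (3.1) gives $K_0(s'-)<t<K_0(s''-)$. The same inequalities hold for $K_\varepsilon$ when $\varepsilon$ is small, and then $s'\le\sigma_\varepsilon(t)<s''$. Thus $\sigma_\varepsilon(t)\to s$, which suffices if $x_0$ is continuous at $s$. If $K_0(s-)<t$, then (3.1) also gives $\sigma_\varepsilon(t)\ge s$ for small $\varepsilon$, and right-continuity suffices.

(b) Fix any $[T,T']\subset(0,\infty)$ and $\delta>0$. Since $x_0$ is càdlàg, we can choose $0=s_0<s_1<\dots<s_m$ such that $K_0(s_1-)<T$, $K_0(s_m-)>T'$, and $x_0$ oscillates by at most $\delta$ on each $[s_j,s_{j+1})$ with $j\ge1$. Put $t_{\varepsilon,j}=K_\varepsilon(s_j-)$.

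We have $t_{\varepsilon,j}\to t_{0,j}$. Together with (3.2), this shows that, for small $\varepsilon$, the equality $t_{\varepsilon,j}=t_{\varepsilon,j+1}$ holds exactly when $t_{0,j}=t_{0,j+1}$. So there is a time change $\mu_\varepsilon$ that sends each $t_{0,j}$ to $t_{\varepsilon,j}$, is linear in between, and has slope one after $t_{0,m}$. It tends uniformly to the identity.

Each $t\in[T,T']$ lies in some $[t_{0,j},t_{0,j+1})$ with $j\ge1$, and then $\mu_\varepsilon(t)\in[t_{\varepsilon,j},t_{\varepsilon,j+1})$. By (3.1), both $\sigma_0(t)$ and $\sigma_\varepsilon(\mu_\varepsilon(t))$ lie in $[s_j,s_{j+1})$. Therefore
$$
\big|x_\varepsilon(\sigma_\varepsilon(\mu_\varepsilon(t)))-x_0(\sigma_0(t))\big|\le\sup_{[s_1,s_m]}|x_\varepsilon-x_0|+\delta .
$$
This is (2.6) for the composed functions. $\square$

### 3.2. *Weak convergence of the stopped processes*

The next condition says that $\kappa_0$ is not identically zero.

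CONDITION D. $c>0$ or $\Pi_3((0,\infty))>0$.

Under this condition $\kappa_0$ is a.s. unbounded. So is $\kappa_\varepsilon$ for small $\varepsilon$, because convergence to $\kappa_0$ forces $P\{\kappa_{\varepsilon,1}>0\}>0$. Put $\tau_0(t)=\sup\{s:\kappa_0(s)\le t\}$, and let $V$ be the set of $t>0$ at which $\tau_0$ is stochastically continuous.

It suffices to prove the next two theorems along a subsequence of an arbitrary sequence $\varepsilon\to0$. We may thus assume (2.8) and apply Lemma 3.1 to
$$
x_\varepsilon=\zeta_\varepsilon\circ\lambda_\varepsilon,\qquad K_\varepsilon=\kappa_\varepsilon\circ\lambda_\varepsilon\qquad(\lambda_0=\mathrm{id}).
$$
Here $\sigma_\varepsilon=\lambda_\varepsilon^{-1}\circ\tau_\varepsilon$, so the time change cancels:
$$
x_\varepsilon\circ\sigma_\varepsilon=\zeta_\varepsilon\circ\tau_\varepsilon. \tag{3.3}
$$

THEOREM 3.1. *Under Conditions A–D,*
$$
\{\zeta_\varepsilon(\tau_\varepsilon(t)),\,t\in V\}\Rightarrow\{\zeta_0(\tau_0(t)),\,t\in V\}\qquad\text{as }\varepsilon\to0 .
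$$

PROOF. Lévy processes are quasi-left-continuous: if stopping times $S_j$ increase to a finite $S$, then $X_0(S_j)\to X_0(S)$ a.s. [Bertoin (1996), Proposition I.7].

Fix $t\in V$ and $0<t_j<t$ with $t_j\uparrow t$. The first passage times $S_j=\tau_0(t_j)$ increase a.s. to $S=\tau_0(t)$. By (3.1), either $\kappa_0(S-)<t$ or $\kappa_0(S-)=t$. In the second case, (3.1) gives $S_j<S$ for all $j$. Then $X_0$, and with it $\zeta_0$, is a.s. continuous at $S$. In either case, Lemma 3.1(a) and (3.3) give $\zeta_\varepsilon(\tau_\varepsilon(t))\to\zeta_0(\tau_0(t))$ a.s. $\square$

### 3.3. *$J$-convergence of the stopped processes*

ST consider two cases, each of which implies Condition D.

CONDITION D₁. $c>0$ or $\Pi_3((0,\infty))=\infty$.

CONDITION D₂. $n_\varepsilon P\{\kappa_{\varepsilon,1}>0\}\to\Pi_3((0,\infty))\in(0,\infty)$.

THEOREM 3.2. *Under Conditions A–C and either D₁ or D₂,*
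$$
\{\zeta_\varepsilon(\tau_\varepsilon(t)),\,t>0\}\xrightarrow{J}\{\zeta_0(\tau_0(t)),\,t>0\}\qquad\text{as }\varepsilon\to0 .
$$

PROOF. A càdlàg process is a.s. continuous at each of its points of stochastic continuity. By Lemma 3.1(b) and (3.3), it is therefore enough to verify (3.2) almost surely along a subsequence.

(i) Under D₁, the subordinator $\kappa_0$ is a.s. strictly increasing, so (3.2) is vacuous.

(ii) Assume D₂. For an integer $L\ge1$ and $\varepsilon\ge0$, let $N_\varepsilon$ count the jumps of $\kappa_\varepsilon$ in $(0,L)$. Condition D₂ gives
$$
EN_\varepsilon\to L\,\Pi_3((0,\infty))=EN_0<\infty .
$$
If $\kappa_0$ jumps at $r\in(0,L)$, then by (2.8) $\kappa_\varepsilon$ jumps at $\lambda_\varepsilon(r)\in(0,L)$ for small $\varepsilon$. Thus $\liminf N_\varepsilon\ge N_0$ a.s., and dominated convergence yields
$$
E|N_\varepsilon-N_0|=E(N_\varepsilon-N_0)+2E(N_0-N_\varepsilon)^+\to0 .
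$$
Pass to a subsequence along which, a.s. and for every $L$, we have $N_\varepsilon=N_0$ eventually. The points $\lambda_\varepsilon(r)$ then exhaust the jumps of $\kappa_\varepsilon$ in $(0,L)$. Since $\lambda_\varepsilon\to\mathrm{id}$, on any bounded interval the step function $K_\varepsilon$ eventually jumps only where $\kappa_0$ does. This gives (3.2). $\square$

## 4. An example and remarks

### 4.1. *Form of the limit law*

ST write the factor $e^{t(\psi-H(u))}$ in (2.7) as $e^{-t\pi(u)}$ times an infinitely divisible characteristic function with Lévy measure $\Pi-\Pi^{(u)}$. By (2.1) and (2.2), this is the same expression. In making the comparison, the centering term in their formulas (2.5) and (2.7) should be read coordinatewise, as $iyv/(1+v^2)+izw/(1+w^2)$, which is how their drift constants are defined.

### 4.2. *Role of Condition D₂*

Condition D alone does not give $J$-convergence, as ST point out. For a simple instance, take $\xi_{\varepsilon,k}=0$ and $\gamma_{\varepsilon,k}=1/n_\varepsilon$. Let $\kappa_{\varepsilon,k}$ equal $1$ with probability $1/n_\varepsilon$ and $n_\varepsilon^{-2}$ otherwise. Conditions A–D hold, and $\kappa_0$ is a Poisson process. All jumps of $\gamma_\varepsilon\circ\tau_\varepsilon=\tau_\varepsilon$ have size $1/n_\varepsilon$, whereas $\tau_0$ is discontinuous, so $J$-convergence fails. Hypothesis (3.2) therefore cannot be dropped from Lemma 3.1(b).

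### 4.3. *Convergence of the stopping processes*

The proof of Theorem 3.2 used no prior limit theorem for $\tau_\varepsilon$, and one now follows at no cost. Take $x_\varepsilon=(\zeta_\varepsilon\circ\lambda_\varepsilon,\lambda_\varepsilon)$ in Lemma 3.1. Then $x_\varepsilon\circ\sigma_\varepsilon=(\zeta_\varepsilon\circ\tau_\varepsilon,\tau_\varepsilon)$, so Theorems 3.1 and 3.2 hold for this four-component process as well.

## References

Basrak, B. and Špoljarić, D. (2014). Extremes of random variables observed in renewal times. arXiv:1406.6208.

Bertoin, J. (1996). *Lévy Processes*. Cambridge Univ. Press.

Chow, T. L. and Teugels, J. L. (1979). The sum and the maximum of i.i.d. random variables. In *Proc. Second Prague Symposium on Asymptotic Statistics* 81–92. North-Holland, Amsterdam.

Hees, K. and Scheffler, H.-P. (2016). On joint sum/max stability and sum/max domains of attraction. arXiv:1606.03109.

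Hees, K. and Scheffler, H.-P. (2017). Coupled continuous time random maxima. arXiv:1702.00225.

Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York.

Resnick, S. I. and Rubinovitch, M. (1973). The structure of extremal processes. *Adv. in Appl. Probab.* **5** 287–307.

Silvestrov, D. S. (1974). *Limit Theorems for Composite Random Functions* (in Russian). Vyshcha Shkola, Kiev.

Silvestrov, D. S. (2008). Convergence in Skorokhod $J$-topology for compositions of stochastic processes. *Theory Stoch. Process.* **14**(1) 126–143.

Silvestrov, D. S. and Teugels, J. L. (2004). Limit theorems for mixed max–sum processes with renewal stopping. *Ann. Appl. Probab.* **14** 1838–1868. arXiv:math/0503543.

Skorokhod, A. V. (1957). Limit theorems for stochastic processes with independent increments. *Teor. Veroyatnost. i Primenen.* **2** 145–177.

Straka, P. and Henry, B. I. (2011). Lagging and leading coupled continuous time random walks, renewal times and their joint limits. *Stochastic Process. Appl.* **121** 324–336. arXiv:1005.2369.
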